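\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{enumitem}
\usepackage{hyperref}

\newcommand\R{\mathbb{R}}
\newcommand\Z{\mathbb{Z}}
\newcommand\eps{\varepsilon}
\newcommand\A{\mathcal{A}}
\newcommand\T{\mathcal{T}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\osc}{osc}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\title{Phase locking in the Schr\"odinger-Langevin equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The friction in the Schr\"odinger-Langevin equation is expected to drive a generic wave function to the ground state, which is a single Gausson for the focusing logarithmic nonlinearity. We show that this fails on an interval and on the circle. Open sets of data give global nowhere vanishing solutions which converge exponentially to nodal states whose chemical potential jumps at each node by $\pi\mu$, where $\mu$ is the friction coefficient. In a large box this happens for every friction, for both signs of the nonlinearity, and with any number of nodes. For Kostin's equation with an arbitrary bounded potential, we prove that every global classical solution converges to the ground state or to a state of this kind. Finally, two nearly equal Gaussons do not coalesce: they exchange mass until a universal ratio is reached.
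\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

We study the large-time dynamics of the equation
\begin{equation}\label{SL}
i\partial_t\psi+\frac12\partial_x^2\psi=V\psi+\lambda\psi\log(|\psi|^2)+\mu S\psi,\qquad S=\frac1{2i}\log\left(\frac{\psi}{\bar\psi}\right),
\end{equation}
for $t\ge0$ and $x\in I=(0,\ell)$, with Neumann boundary conditions. Here $\mu>0$, $\lambda\in\R$, $V\in L^\infty(I;\R)$, and $S$ is a continuous determination of the phase. Equivalently, we study even solutions on the circle $\R/2\ell\Z$. For $\lambda=0$ this is, up to a time-dependent phase factor, Kostin's model of quantum friction \cite{kostin}. The logarithmic term was added by Nassar \cite{nassar}. The density $\rho=|\psi|^2$ and the current $J=\Im(\bar\psi\partial_x\psi)$ solve the isothermal quantum Euler system with the drag force $-\mu J$.

The equation conserves mass and dissipates energy, and the basic question is to identify the states that it selects. The usual answer is that a solution relaxes to a stationary state of the frictionless equation, and generically to the ground state. V\'an and F\"ul\"op \cite{vanfulop} give a formal Lyapunov analysis of these stationary states. Katz and Gossiaux \cite{katz} observe that the phase jump at a node acts as a step potential, so that excited eigenstates are not stationary, and they see these states decay numerically. Relaxation is also used as a method for computing ground states \cite{defalco,garashchuk}.

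The rigorous results support this picture. For $\lambda<0$ and $V=0$, Chauleur \cite{chauleur} obtains the convergence of weak solutions on $\R^d$ to a single Gausson, that is, a multiple of a translate of $e^{\lambda|x|^2}$, under assumptions of uniform regularity and tightness. He expects tightness to hold in general. On the torus, Chauleur and Faou \cite{chauleurfaou} prove that constant solutions are asymptotically stable when $\lambda$ is above the threshold of modulational instability. For damped quantum hydrodynamics, Antonelli, Marcati and Zheng \cite{amz} and Zheng \cite{zheng} construct global solutions whose density stays away from zero, and study their relaxation. In these three works the solutions remain far from the vacuum, where $S$ is singular.

We show that the picture changes when the density is positive at all times but is allowed to approach zero. There is a family of additional equilibria, which we call \emph{locked states}. They have nodes, and the step potential created by their own phase keeps them stationary. Many of them attract open sets of classical solutions (Theorem \ref{thm:stable}). For Kostin's equation, they and the ground state are the only possible asymptotic states (Theorem \ref{thm:limit}). In the focusing case they are chains of Gaussons whose masses are in geometric progression with ratio $e^{\pi\mu/|\lambda|}$, and the shortest chain is the outcome of the competition between two nearly equal Gaussons (Theorem \ref{thm:two}).

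The mechanism resembles the Josephson effect \cite{josephson}, and can be described heuristically as follows. A Gausson is stationary only if its phase has a value fixed by its mass. Two Gaussons with masses $m_0>m_1$ therefore acquire the phase difference $\theta=(|\lambda|/\mu)\log(m_0/m_1)$. A current proportional to $\sin\theta$ flows from the lighter one to the heavier one. This current increases $\theta$, and it dies out at $\theta=\pi$, before the lighter Gausson is emptied.

Section 2 contains the basic identities and the statements. In Section 3 we construct the locked states and study their spectra. Section 4 deals with their stability and with the convergence of general solutions, and Section 5 with the dynamics of two Gaussons.

\section{First properties and main results}

Primes denote derivatives in $x$. We write $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ for the norm and the inner product of $L^2(I)$, and $H^2_N$ for the space of functions of $H^2(I)$ satisfying the Neumann conditions.

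\begin{definition}
A \textbf{state} is a nowhere vanishing function $\psi$ on $[0,\ell]$, together with a phase $S$ such that $\log\psi:=\log|\psi|+iS$ belongs to $H^2_N$. States carry the topology of this space. A \textbf{classical solution} is a solution of \eqref{SL} such that $\log\psi\in C([0,T);H^2_N)\cap C^1([0,T);L^2)$.
\end{definition}

With every state we associate
\begin{equation}\label{Uv}
U=V+2\lambda\log|\psi|+\mu S,\qquad v=i\big(\tfrac12\psi''-U\psi\big),
\end{equation}
so that \eqref{SL} reads $\partial_t\psi=v$. For $k>0$, the \emph{rescaling} $(|\psi|,S)\mapsto(k|\psi|,S-\frac{2\lambda}{\mu}\log k)$ preserves $U$, and hence maps solutions to solutions.

The mass $M=\|\psi\|^2$ of a classical solution is constant, and
\begin{equation}\label{energy}
\frac{dE}{dt}=-\mu\int_I\frac{J^2}{\rho},\qquad E=\int_I\Big(\frac12|\psi'|^2+V\rho+\lambda\rho(\log\rho-1)\Big).
\end{equation}
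At fixed mass, $E$ is bounded from below and controls the $H^1$ norm. Set $\beta=\lambda+i\mu/2$. Differentiating \eqref{SL} in time shows that $w=v$ solves
\begin{equation}\label{lin}
i\partial_tw+\tfrac12w''=(U+\bar\beta)w+\beta e^{2iS}\bar w.
\end{equation}
Every $L^2$ solution of this linear equation satisfies
\begin{equation}\label{norm}
\frac{d}{dt}\|w\|^2=-\mu\|w\|^2+2\Im\Big(\beta\int_Ie^{2iS}\bar w^2\Big).
\end{equation}
In particular
\begin{equation}\label{vnorm}
\|v(t)\|\le e^{C|t-s|}\|v(s)\|,\qquad \frac{d}{dt}\|v\|^2=-2\mu\int_I\rho(\partial_tS)^2-2\lambda\int_I\partial_t\rho\,\partial_tS.
\end{equation}
The quantity $\|v\|^2$ is a variant of the higher order functional used in \cite{amz}.

The nonlinearity is smooth on $H^2_N$ near every state. Each state thus generates a unique maximal classical solution, which depends smoothly on it. \emph{This solution can be continued as long as $\min|\psi|$ stays away from zero.} Indeed, \eqref{energy} and \eqref{vnorm} then bound $\log\psi$ in $H^1$ on bounded time intervals, and \eqref{Uv} bounds it in $H^2$.

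\begin{definition}
Let $n\ge0$ and $\sigma\in\{-1,1\}^n$. A \textbf{locked state} with \textbf{signature} $\sigma$ consists of a real function $f\in H^2_N$ and a step function $S_*$ with the following properties.
\begin{enumerate}[label=(\roman*)]
\item $f(0)>0$, and $f$ has exactly $n$ zeros $x_1<\dots<x_n$ in $[0,\ell]$, all simple. They cut $I$ into cells $I_0,\dots,I_n$.
\item $S_*$ equals a constant $S_j$ on $I_j$, and $S_j-S_{j-1}=\pi\sigma_j$.
\item $Lf=0$, where $L=-\frac12\partial_x^2+U_*$ and $U_*=V+2\lambda\log|f|+\mu S_*$.
\end{enumerate}
We denote it by $\psi_*=|f|e^{iS_*}=e^{iS_0}f$. We say that $\psi(t)$ converges to $\psi_*$ if $\psi(t)\to\psi_*$ in $H^2$ and $S(t)\to S_*$ in $L^2$.
\end{definition}

For $n=0$ these are the usual stationary solutions with constant phase. For $n\ge1$, the function $|f|$ is not the modulus of a stationary state of the frictionless equation, since its chemical potential $-\mu S_*$ is not constant. When $\lambda=0$ and $n=1$, $f$ is an eigenfunction in the sense of Fu\v c\'ik \cite{fucik}, with two eigenvalues that differ by $\pi\mu$.

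\begin{theorem}\label{thm:states}\textbf{(Locked states).}\\
Assume that $\lambda=0$ or $V=0$, and fix the mass. For each $n\ge1$ and each $\sigma\in\{-1,1\}^n$ there is exactly one locked state. For $n=0$ there are at most countably many, and there is only the ground state if $\lambda=0$.

If $V=0$, $\lambda<0$ and $\sigma=(-1,\dots,-1)$, there are amplitudes $a_j>0$ and centers $0=y_0<\dots<y_n=\ell$ such that, as $\ell\to\infty$,
\[
\Big\||f|-\sum_{j=0}^na_je^{\lambda(x-y_j)^2}\Big\|_{H^1(I)}\to0,\qquad y_{j+1}-y_j\to\infty,\qquad\frac{a_j^2}{a_{j+1}^2}\to e^{\pi\mu/|\lambda|}.
\]
\end{theorem}

Since $U_*\in L^2$, the operator $L$ is self-adjoint on $H^2_N$, and $0$ is its $(n+1)$-th eigenvalue. For $n\ge1$, let $e_-<0<e_+$ be the two neighboring eigenvalues, and set
\[
Q(e)=e(e+2\lambda),\qquad q=\min\{Q(e_-),Q(e_+)\}.
\]

\begin{theorem}\label{thm:stable}\textbf{(Stable locking).}\\
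Let $\psi_*$ be a locked state with $n\ge1$ and $\sigma_1=\dots=\sigma_n$, and assume that
\begin{equation}\label{cond}
0<q<\mu^2/4.
\end{equation}
Set $\gamma=\mu/2-\sqrt{\mu^2/4-q}$. There is a nonempty open set of states whose classical solutions are global and converge to $\psi_*$, rescaled to their mass. Both the $H^2$ distance to the limit and $\min|\psi(t)|$ are of exact order $e^{-\gamma t}$. Condition \eqref{cond} holds in each of the following cases:
\begin{enumerate}[label=(\alph*)]
\item $V=0$, the parameters $\lambda\in\R$, $\mu>0$, $n\ge1$ are arbitrary, and $\ell\ge\ell_0(\lambda,\mu,n)$;
\item $\lambda=0$, $V$ is arbitrary, and $\mu>3\pi^2(n+1)^2\ell^{-2}+2\osc V$.
\end{enumerate}
In case (a) with $\lambda<0$ and $n=1$, no symmetry is needed: a nonempty open set of states on the circle $\R/2\ell\Z$ gives global classical solutions which converge exponentially to rescaled translates of the even extension of $\psi_*$.
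\end{theorem}

\begin{theorem}\label{thm:limit}\textbf{(Long-time behavior).}\\
If $\lambda=0$, every global classical solution converges to a locked state. If $\lambda\neq0$ and $V=0$, the same holds for every global classical solution such that $\|\partial_t\psi(t)\|$ does not tend to infinity.
\end{theorem}

In particular, no classical solution of Kostin's equation converges to an excited eigenstate.

The open sets of Theorem \ref{thm:stable} are constructed close to the locked state. The last result shows that locking also occurs far from it, starting from data at rest. For $V=0$, $\lambda<0$ and $\ell$ large, let $\psi_s$ be a stationary solution with constant phase whose modulus is symmetric about $\ell/2$ and decreasing on $(0,\ell/2)$. On the circle, it consists of two equal Gaussons centered at $0$ and $\ell$.

\begin{theorem}\label{thm:two}\textbf{(Two Gaussons).}\\
Let $V=0$, $\lambda<0$, $\mu>0$, and let $\ell$ be large enough. In the set of states with the mass of $\psi_s$, there are a neighborhood $\mathcal V$ of $\psi_s$ and a $C^1$ hypersurface $\mathcal W\subset\mathcal V$ with the following properties. All solutions starting in $\mathcal V$ are global. Those starting on $\mathcal W$ converge to $\psi_s$. All the others converge to one of the two locked states with one node, in which the mass ratio of the two Gaussons is $e^{\pi\mu/|\lambda|}+o(1)$ as $\ell\to\infty$. The set $\mathcal V\setminus\mathcal W$ contains states with constant phase.
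\end{theorem}

\begin{remark}\textit{(High friction limit).}
Take $\lambda=V=0$, $n=1$ and $\sigma_1=-1$. By the formulas of Section \ref{sec:log}, $f$ tends uniformly to a multiple of $\cos(\pi x/2\ell)$ as $\mu\to\infty$. By \eqref{final} below, there are global solutions with positive density which stay within $o(1)$ of this profile for all times. Their high friction limit is a stationary solution of the Derrida-Lebowitz-Speer-Spohn equation. It is not the entropy-dissipating solution of \cite{jungel} with the same datum, which converges to a constant. Positivity of the density is therefore not enough to select the latter.
\end{remark}

\begin{remark}\textit{(Other domains).}
The solutions above give solutions on tori of any dimension, constant in the other variables. For $\lambda<0$, multiplying them by a Gausson gives finite mass solutions on $(\R/2\ell\Z)\times\R^{d-1}$. We prove openness only in dimension one, and we do not decide whether the tightness assumption of \cite{chauleur} holds on $\R^d$.
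\end{remark}

\section{Locked states}

We prove Theorem \ref{thm:states} and check condition \eqref{cond} in cases (a) and (b). We use the classical oscillation and interlacing theorems for Sturm-Liouville operators with integrable potentials \cite{zettl}.

\subsection{Kostin's equation}

Let $\lambda=0$, and set $\sigma_j=0$ for $j>n$. In the Pr\"ufer variables $(f,f')=r(\sin\vartheta,\cos\vartheta)$, a locked state corresponds to a solution of
\[
\vartheta'=\cos^2\vartheta-2\Big(V+\mu S_0+\pi\mu\sum_{1\le j\le\vartheta/\pi}\sigma_j\Big)\sin^2\vartheta,\qquad\vartheta(0)=\frac\pi2,
\]
such that $\vartheta(\ell)=\pi/2+n\pi$. The right-hand side is Lipschitz in $\vartheta$, because the sum jumps only where $\sin\vartheta=0$. By comparison, $\vartheta(\ell)$ is a continuous and strictly decreasing function of $S_0\in\R$, with limits $+\infty$ and $0$. This determines $S_0$, and the mass determines $r(0)$.

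Now let $n\ge1$. On each cell, $f$ is the ground state of $L$ with Dirichlet conditions at the nodes, with eigenvalue $0$. The longest cell has length at least $\ell/(n+1)$. On this cell, comparison with a constant potential bounds the second eigenvalue by $\frac32\pi^2(n+1)^2\ell^{-2}+\osc V$. The corresponding eigenfunction and the restrictions of $f$ to the cells span a space of dimension $n+2$. By the min-max principle, $e_+$ satisfies the same bound. In case (b) we get $e_+<\mu/2$, which implies \eqref{cond}.

\subsection{Logarithmic equation}\label{sec:log}

Let $V=0$ and $n\ge1$. The quantity
\begin{equation}\label{P}
P=\tfrac12f'^2-(U_*-\lambda)f^2
\end{equation}
is constant on each cell and continuous at the nodes, so it is a positive constant. Starting from a node, $|f|$ increases up to its first critical point $y_j$, and it is symmetric about this point within the cell. The Neumann conditions force $y_0=0$ and $y_n=\ell$. Set $a_j=|f(y_j)|$ and $p_j=P/a_j^2$. On $I_j$, the function $g=|f|/a_j$ satisfies
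\begin{equation}\label{g}
g'^2=2p_j(1-g^2)+4\lambda g^2\log g,\qquad U_*=\lambda-p_j+2\lambda\log g.
\end{equation}
Since $U_*(y_j)<0$, we have $p_j>\lambda_+:=\max(\lambda,0)$. The distance from $y_j$ to an adjacent node is $\tau(p_j)$, where
\[
\tau(p)=\int_0^1\frac{dg}{\sqrt{2p(1-g^2)+4\lambda g^2\log g}}.
\]
This function decreases continuously from $+\infty$ to $0$ on $(\lambda_+,\infty)$. Evaluating $U_*$ at $y_j$ gives
\[
\mu S_j=\lambda(1-\log P)-\Phi(p_j),\qquad\Phi(p)=p-\lambda\log p,
\]
and $\Phi$ increases to $+\infty$ on $(\lambda_+,\infty)$. Locked states with signature $\sigma$ therefore correspond to a choice of $P>0$ and of a solution of
\begin{equation}\label{system}
\Phi(p_j)=\Phi(p_{j-1})-\pi\mu\sigma_j,\qquad\tau(p_0)+2\sum_{0<j<n}\tau(p_j)+\tau(p_n)=\ell.
\end{equation}
The first equations express all the $p_j$ as continuous increasing functions of the smallest one, which ranges over $(\lambda_+,\infty)$. The last equation then has exactly one solution, and the mass fixes $P$.

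If $n=0$ and $\lambda\ne0$, a rescaling reduces the problem to $f''=4\lambda f\log f$ with $f>0$. For $\lambda>0$, the maximum principle gives $f=1$. For $\lambda<0$, the other solutions are periodic orbits around $1$. Their half-period is an analytic function of $\min f\in(0,1)$. It is bounded near $1$, and it tends to infinity as $\min f\to0$, where the orbit approaches the Gausson. It thus divides $\ell$ for at most countably many orbits. This also shows that $\psi_s$ exists for large $\ell$.

Now take $\sigma=(-1,\dots,-1)$ and let $\ell\to\infty$. Then $p_0<\dots<p_n$ and $p_0\to\lambda_+$. If $\lambda<0$, then $\Phi(0^+)=-\infty$, so all the $p_j$ tend to $0$, all the $\tau(p_j)$ tend to infinity, and
\[
\frac{a_j^2}{a_{j+1}^2}=\frac{p_{j+1}}{p_j}=\exp\Big(\frac{\pi\mu-p_{j+1}+p_j}{|\lambda|}\Big)\longrightarrow e^{\pi\mu/|\lambda|}.
\]
Moreover $g(y_j+\cdot)\to e^{\lambda x^2}$ in $C^1_{\mathrm{loc}}$. Using $g$ as the variable of integration, we see from \eqref{g} and dominated convergence that $\int g^2$ and $\int g'^2$ also converge to those of $e^{\lambda x^2}$. The convergence thus holds in $H^1$, and Theorem \ref{thm:states} is proved.

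\subsection{Spectral properties}

\begin{lemma}
Condition \eqref{cond} holds in case (a).
\end{lemma}

\begin{proof}
By reflection we may take $\sigma=(-1,\dots,-1)$. The function $U_*f$ is absolutely continuous, with derivative $(U_*+2\lambda)f'$. Hence $Lf'=-2\lambda f'$. Since $f'$ vanishes exactly at $y_0,\dots,y_n$, the number $-2\lambda$ is the $n$-th Dirichlet eigenvalue of $L$. By interlacing, it lies strictly between the $n$-th and the $(n+2)$-th Neumann eigenvalues, which are $e_-$ and $e_+$. Both roots of $Q$ thus lie in $(e_-,e_+)$, and $q>0$.

Let $\chi=\cos(\pi x/\ell)-c$, with $c$ chosen so that $\chi f\perp f$. The $p_j$ are bounded as $\ell\to\infty$, so \eqref{g} gives $\int g'^2\le C\le C'\int g^2$ on each cell. Therefore
\[
\|L(\chi f)\|=\|\tfrac12\chi''f+\chi'f'\|\le C\ell^{-1}\|f\|.
\]
We claim that $\|f\|\le C\|\chi f\|$. If $\lambda<0$, this holds because a fixed fraction of the mass lies within distance $1$ of each endpoint. If $\lambda\ge0$, then \eqref{system} shows that $I_1,\dots,I_n$ have bounded length, and $f$ is concave on $I_0$ by \eqref{g}. Hence $f\ge\frac13\|f\|_{L^\infty}$ on $(0,\ell/2)$, and the claim follows again. We conclude that $\min(|e_-|,e_+)\le C/\ell$, so $q\to0$.
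\end{proof}

When $\lambda<0$, a dilation of $t$ and $x$ reduces the problem to $\lambda=-1/2$, without changing $\mu/|\lambda|$. The Gausson is then $G(x)=e^{-x^2/2}$. The operator $L_\infty=\frac12(-\partial_x^2+x^2-1)$ on $\R_+$ has Neumann eigenvalues $0,2,4,\dots$, with ground state $G$, and Dirichlet eigenvalues $1,3,\dots$, with ground state $xG$. We view $L^2(I)$ as a subspace of $L^2(\R_+)^2$ by cutting $I$ at $\ell/2$ and reflecting the right half.

\begin{lemma}\label{lem:spec}
Let $U_\ell\in L^2(0,\ell)$ be real and uniformly bounded from below. Assume that, as $\ell\to\infty$, $U_\ell(x)$ and $U_\ell(\ell-x)$ tend to $(x^2-1)/2$ locally uniformly, and that
\[
\lim_{R\to\infty}\liminf_{\ell\to\infty}\inf_{[R,\ell-R]}U_\ell=+\infty.
\]
Then $-\frac12\partial_x^2+U_\ell$ converges to $L_\infty\oplus L_\infty$ in the norm resolvent sense, for Neumann as well as for Dirichlet conditions. Along a subsequence, its normalized eigenfunctions converge in $L^2$, and locally uniformly at each end.
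\end{lemma}

\begin{proof}
A sequence which is bounded in the form norm is bounded in $H^1$ and has uniformly small mass on $[R,\ell-R]$ for large $R$. It is thus precompact in $L^2(\R_+)^2$. Testing against compactly supported functions, we see that the resolvents at a large negative number map every weakly convergent sequence to a strongly convergent one, with the expected limit. As the limiting resolvent is compact, this is convergence in norm. The last assertion follows from the same compactness.
\end{proof}

The next lemma will be used on the circle, where the odd modes are the Dirichlet eigenfunctions.

\begin{lemma}\label{lem:odd}
Let $V=0$, $\lambda=-1/2$ and $n=1$, and let $1=d_1<d_2<\cdots$ be the Dirichlet eigenvalues of $L$. For large $\ell$, we have $Q(d_j)>Q(e_-)$ for all $j\ge2$.
\end{lemma}

\begin{proof}
Since $Q(e_-)=Q(1+|e_-|)$, it is enough to prove that $d_2-1>|e_-|$. Fix the mass, so that $P\to0$. Let $h=-f'$, which is positive on $I$, and let $\varphi>0$ and $k$ be normalized eigenfunctions for $e_-$ and $d_2$. Lemma \ref{lem:spec} applies by \eqref{g}. In the limit $f=(a_0G,-a_1G)$ and $h=(a_0xG,a_1xG)$. By orthogonality, the limits of $\varphi$ and $k$ are proportional to $(a_1G,a_0G)$ and $(a_1xG,-a_0xG)$.

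We have $(h^2(\varphi/h)')'=2(1-e_-)h\varphi>0$, so the maximum principle gives $\varphi\le Ch$ on $[1,\ell-1]$. As $h(x_1)^2=2P$, the Wronskian identity yields
\[
|e_-|=\frac{h(x_1)\varphi(x_1)}{2\int_0^{x_1}f\varphi}\le CP.
\]
Next, $h^2(k/h)'=-2(d_2-1)\int_0^xhk$, and the values of $k/h$ at $1$ and $\ell-1$ have different limits. Hence $1\le C(d_2-1)\int_1^{\ell-1}h^{-2}$. Given $K>0$, choose $R$ such that $U_*\ge K$ on $[R,\ell-R]$ for large $\ell$. By \eqref{P},
\[
\int_1^{\ell-1}\frac{dx}{h^2}\le C_R+\int_\R\frac{df}{(2P+2Kf^2)^{3/2}}\le C_R+\frac{C}{P\sqrt K}.
\]
This integral is therefore $o(1/P)$, and $(d_2-1)/P\to\infty$.
\end{proof}

\section{Long-time behavior}

\subsection{Linearization at a locked state}

Fix a locked state $\psi_*$, and write equation \eqref{lin} with the coefficients $U_*$ and $S_*$ as $\partial_tw=\A w$. The operator $\A$ is real-linear, with domain $H^2_N$. The function $e^{2iS_*}$ is constant. If $w=e^{iS_0}(w_1+iw_2)$ with $w_1$, $w_2$ real, the equation becomes
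\[
\partial_tw_1=Lw_2,\qquad\partial_tw_2=-(L+2\lambda)w_1-\mu w_2.
\]
As for the constant solutions in \cite{chauleurfaou}, $\A$ is an orthogonal sum of blocks, one for each eigenvalue $e$ of $L$:
\begin{equation}\label{blocks}
\A_e=\begin{pmatrix}0&e\\-e-2\lambda&-\mu\end{pmatrix},\qquad\det(z-\A_e)=z^2+\mu z+Q(e).
\end{equation}
For large $e$ and $\omega^2=Q(e)-\mu^2/4$, we have $e^{t(\A_e+\mu/2)}=\cos(\omega t)+\omega^{-1}\sin(\omega t)(\A_e+\mu/2)$. Hence, uniformly in $t$,
\begin{equation}\label{high}
\|e^{t\A_e}\|=(1+O(1/e))\,e^{-\mu t/2}\qquad\text{as }e\to\infty.
\end{equation}

Near a node, the coefficients of \eqref{lin} are not close to those of $\A$ in $L^\infty$. They are close in $L^2$, and this is sufficient. Let $\mathcal N$ be the set of states such that $\|\psi-\psi_*\|_{C^1}\le\delta_*$, and $|S-S_*|\le1$ at the midpoint of each cell. Here $\delta_*>0$ is a small constant depending on $\psi_*$.

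\begin{lemma}\label{lem:node}
Let $\psi\in\mathcal N$ and $\delta=\|\psi-\psi_*\|_{C^1}$. Then
\[
\|S-S_*\|+\|U-U_*\|\le C\delta^{1/4},\qquad\|v-\A(\psi-\psi_*)\|\le C\delta^{5/4}.
\]
\end{lemma}

\begin{proof}
This is clear if $n=0$. Otherwise, let $d(x)$ be the distance to the nodes, so that $|f|\ge cd$, and let $K$ be large. Where $d\ge K\delta$, we have $|\psi/\psi_*-1|\le1/2$, and $\log|\psi/\psi_*|+i(S-S_*)$ is the principal logarithm of $\psi/\psi_*$. On this set $|S-S_*|+|U-U_*|\le C\delta/d$. By Taylor's formula, $|v-\A(\psi-\psi_*)|\le C\delta^2/d$ there. These terms contribute $O(\delta^{1/2})$ and $O(\delta^{3/2})$ to the two norms.

On an interval $|x-x_j|\le K\delta$, the function $\Re(e^{-iS_0}\psi)$ has a derivative bounded away from zero, and vanishes at one point $\tilde x_j$. The curve $e^{-iS_0}\psi$ thus crosses the imaginary axis only once, so $S$ is bounded. Moreover $c|x-\tilde x_j|\le|\psi|\le C\delta$. These intervals contribute $O(\delta^{1/2}|\log\delta|)$ and $O(\delta^{3/2}|\log\delta|)$.
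\end{proof}

\begin{lemma}\label{lem:flow}
If a classical solution stays in $\mathcal N$ on $[s,t]$, with $t-s\le1$, then
\[
\|v(t)-e^{(t-s)\A}v(s)\|\le C\sup_{[s,t]}\|\psi-\psi_*\|_{C^1}^{1/4}\,\|v(s)\|.
\]
\end{lemma}

\begin{proof}
Zygmund's inequality \cite{zygmund}, applied to the even extension, states that the free Schr\"odinger group maps $L^2(I)$ to $L^4((0,1)\times I)$. By duality and the Christ-Kiselev lemma \cite{christ}, the Duhamel operator maps $L^{4/3}_{t,x}$ to $Y=C_tL^2_x\cap L^4_{t,x}$. On a time interval of length $T$ we have
\[
\|aw\|_{L^{4/3}_{t,x}}\le T^{1/2}\|a\|_{L^\infty_tL^2_x}\|w\|_{L^4_{t,x}}.
\]
A contraction argument on finitely many short intervals shows that \eqref{lin} is well-posed in $Y$. Its propagator depends in a Lipschitz way on the coefficients, on bounded subsets of $L^\infty_tL^2_x$ (see \cite{bbz} for this treatment of $L^2$ potentials). We conclude by Lemma \ref{lem:node}.
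\end{proof}

\subsection{Stable locking}

\begin{proof}[Proof of Theorem \ref{thm:stable}]
Since $q>0$, we have $Q(e)\ge q$ for every nonzero eigenvalue $e$ of $L$. The block $\A_0$ has eigenvalues $0$ and $-\mu$. Thus $\ker\A$ is spanned by $(1-2i\lambda/\mu)\psi_*$, which generates the rescalings. Let $\Pi$ be the spectral projection onto this kernel. By \eqref{blocks}, \eqref{high} and $\gamma<\mu/2$,
\begin{equation}\label{decay}
\|e^{t\A}(1-\Pi)\|\le Ce^{-\gamma t},\qquad\|u\|_{H^2}\le C\big(\|\A u\|+|\Re\langle u,\psi_*\rangle|\big)\quad\text{for }u\in H^2_N.
\end{equation}
If $\psi\in\mathcal N$ has the mass of $\psi_*$, then $2\Re\langle\psi-\psi_*,\psi_*\rangle=-\|\psi-\psi_*\|^2$. For $\delta_*$ small, Lemma \ref{lem:node} and $\Pi\A=0$ give
\begin{equation}\label{coerc}
\|\psi-\psi_*\|_{H^2}\le C\|v\|,\qquad\|\Pi v\|\le C\|v\|^{5/4}.
\end{equation}

\textit{Step 1: the initial data.} Choose $e\in\{e_-,e_+\}$ with $Q(e)=q$, and let $\varphi$ be a real eigenfunction for $e$. Then
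\[
w=\exp(iS_0)\,(1-i\gamma/e)\,\varphi\quad\text{satisfies}\quad\A w=-\gamma w,\qquad\langle w,\psi_*\rangle=0.
\]
The zeros of the consecutive eigenfunctions $f$ and $\varphi$ interlace strictly. The numbers $f'(x_j)\varphi(x_j)/e$ are therefore nonzero and have the same sign. We choose $\varphi$ so that this sign is $\sigma_1$.

Let $\eps>0$ be small, and let $\psi_0\in H^2_N$ satisfy $\|\psi_0-\psi_*-\eps w\|_{H^2}<\eps^2$. Near $x_j$, the imaginary part of $\exp(-iS_0)\psi_0$ has the sign of $-\varphi(x_j)/e$, while its real part crosses zero in the direction of $f'(x_j)$. Thus $\psi_0$ does not vanish, and its phase changes by $\pi\sigma_j+o(1)$ across $x_j$. With the appropriate determination of the phase, $\psi_0\in\mathcal N$. These states form an open set. After a rescaling by a factor $1+O(\eps^2)$, we may assume that $\psi_0$ has the mass of $\psi_*$. Lemma \ref{lem:node} gives
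\[
v(0)=-\gamma\eps w+O(\eps^{5/4})\quad\text{in }L^2.
\]

\textit{Step 2: the bootstrap.} Suppose that the solution exists on $[0,t]$, stays in $\mathcal N$, and satisfies $\|v(s)\|\le2\gamma\eps\|w\|e^{-\gamma s}$ there. We apply Lemma \ref{lem:flow} on successive unit intervals. By \eqref{coerc}, the error on the $j$-th interval is $O((\eps e^{-\gamma j})^{5/4})$. We estimate $(1-\Pi)v$ by \eqref{decay} and $\Pi v$ by \eqref{coerc}, and obtain
\begin{equation}\label{vfinal}
\|v(t)+\gamma\eps e^{-\gamma t}w\|\le C\sum_{0\le j\le t}e^{-\gamma(t-j)}(\eps e^{-\gamma j})^{5/4}\le C\eps^{5/4}e^{-\gamma t}.
\end{equation}
We then apply the second inequality of \eqref{decay} to $\psi(t)-\psi_*-\eps e^{-\gamma t}w$, and use Lemma \ref{lem:node}:
\begin{equation}\label{final}
\psi(t)=\psi_*+\eps e^{-\gamma t}\big(w+O(\eps^{1/4})\big)\quad\text{in }H^2.
\end{equation}
For small $\eps$, these estimates improve the assumed bounds. Since $\varphi(x_j)\ne0$, they also give $|\Im(\exp(-iS_0)\psi(t))|\ge c\eps e^{-\gamma t}$ in a fixed neighborhood of the nodes, and $|\psi(t)|\ge c$ elsewhere. The solution is thus global, \eqref{final} holds for all $t$, and the stated rates follow. Cases (a) and (b) were checked in Section 3.

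\textit{Step 3: the circle.} Let $V=0$, $\lambda=-1/2$ and $n=1$. Lemmas \ref{lem:node} and \ref{lem:flow} hold on the circle with the same proofs. The spectrum of $L$ now also contains the $d_j$. The eigenvalue $d_1=1$ adds $\psi_*'$ to $\ker\A$. By Lemma \ref{lem:odd}, \eqref{decay} remains true, with the additional term $|\Re\langle u,\psi_*'\rangle|$ in the second inequality.

Take $\psi_0$ as in Step 1, but not necessarily even. The implicit function theorem gives $y(t)$ such that $\Re\langle\psi(t),\psi_*'(\cdot-y(t))\rangle=0$, with $y(0)=O(\eps)$ and $|\dot y|\le C\|v\|$. Then \eqref{coerc} holds at time $t$ with $\psi_*(\cdot-y(t))$ in place of $\psi_*$. To prove \eqref{vfinal} at time $t$, we linearize on the whole interval $[0,t]$ at this fixed translate. Under the bootstrap assumption, its $C^1$ distance to $\psi(s)$ is $O(\eps e^{-\gamma s})$, and translating $\eps w$ by $y(t)=O(\eps)$ changes it by $O(\eps^2)$ in $L^2$. Step 2 therefore gives \eqref{vfinal} and \eqref{final}, with $\psi_*$ and $w$ translated by $y(t)$. Finally, $y(t)$ converges exponentially, and $\psi_*\in H^3$.
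\end{proof}

\subsection{Convergence of global solutions}

The difficulty is that the phase could wind many times in a region where $\psi$ is small. We exclude this by propagating a bound on $S$ in the variable $x$, from one cell to the next.

\begin{lemma}\label{lem:compact}
Let $\psi$ be a global classical solution, and let $t_k\to\infty$ be such that $\|v(t_k)\|$ is bounded. Along a subsequence, $(\psi,S)(t_k+t)$ converges in $C^1\times L^2$ to a locked state, uniformly for $t\in[0,1]$.
\end{lemma}

\begin{proof}
Write $(\psi^k,S^k)(t)=(\psi,S)(t_k+t)$. By \eqref{energy} and \eqref{vnorm}, $\psi^k$ is bounded in $L^\infty_tH^1\cap W^{1,\infty}_tL^2$. We may assume that it converges uniformly to some $\psi^\infty$. As $\int_0^\infty\!\int_IJ^2/\rho<\infty$, the continuity equation shows that $F=|\psi^\infty|$ does not depend on $t$. Its mass is $M>0$.

\textit{Step 1: inside a cell.} Let $\Omega$ be a connected component of $\{F>0\}$ in $[0,\ell]$. On compact subsets of $\Omega$, the derivatives $\partial_xS^k$ and $\partial_tS^k$ are bounded in $L^\infty_tL^2$. Testing \eqref{SL} against $\chi\psi^k$, with a cutoff $\chi\ge0$ supported in $\Omega$, shows that $\int\chi|\psi^k|^2S^k$ is bounded. Hence $S^k$ is locally bounded in $\Omega$, and by \eqref{Uv} $\psi^k$ is locally bounded in $H^2$. After a further extraction, $\psi^k$ and $S^k$ converge in $C_tC^1_{\mathrm{loc}}(\Omega)$ for every component. By \eqref{energy}, the limiting phase $S_\Omega$ depends only on $t$. Separating variables in the limit equation gives constants $c_\Omega$ and $b_\Omega$ such that
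\begin{equation}\label{cell}
-\tfrac12F''+(V+2\lambda\log F+\mu c_\Omega)F=0\ \text{ in }\Omega,\qquad S_\Omega(t)=c_\Omega+b_\Omega e^{-\mu t}.
\end{equation}

\textit{Step 2: an ODE bound.} Consider a real $C^1$ solution of $\frac12f''=(V+2\lambda\log|f|+\mu c)f$, where $c$ jumps by $\pm\pi$ at each zero of $f$, starting from nonzero Cauchy data. Write $(f,f')=r(\sin\vartheta,\cos\vartheta)$. The angle crosses $\pi\Z$ only upwards, so $|c|\le C(1+|\vartheta|)$. Since $\sin\vartheta\log|\sin\vartheta|$ is bounded,
\[
|\vartheta'|+|(\log r)'|\le C\big(1+|\vartheta|+|\log r|\big).
\]
By Gronwall's lemma, on a bounded interval $r$ stays away from zero and the number of zeros is bounded.

\textit{Step 3: crossing a node.} Suppose that $F$ vanishes at the right endpoint $\xi$ of $\Omega$. By Step 2, $F'(\xi^-)=-\nu<0$. Fix a small $h>0$ and consider $u=e^{-iS_\Omega(t)}\psi^k(t)$. For large $k$, at the point $\xi-h$, its phase $S^k-S_\Omega$ is close to $0$ and $|u'+\nu|\le\nu/4$. Let $x$ increase from $\xi-h$ to $\min(\xi+h,\ell)$. As long as $|S^k-S_\Omega|\le2\pi$, formula \eqref{Uv} bounds $u''$ in $L^2$ independently of $h$, so $u'$ changes by at most $C\sqrt h\le\nu/4$. Then $\Re u$ is strictly decreasing, $u$ crosses the imaginary axis at most once, and $|S^k-S_\Omega|\le3\pi/2$. By continuity, these bounds hold on the whole interval, uniformly in $t$.

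The Neumann condition now excludes $\xi=\ell$. Hence $\psi^k$ is bounded in $H^2$ near $\xi$, and $\psi^\infty(t)$ is $C^1$ with a simple zero at $\xi$. So $\xi$ is the left endpoint of another component $\tilde\Omega$, and $S_{\tilde\Omega}(t)-S_\Omega(t)$ is an odd multiple of $\pi$ of modulus at most $3\pi/2$. It follows that $c_{\tilde\Omega}=c_\Omega\pm\pi$ and $b_{\tilde\Omega}=b_\Omega$.

\textit{Step 4: conclusion.} We repeat Step 3 to the right and to the left. Changing the sign of $F$ at each node produces a solution as in Step 2, so $[0,\ell]$ is covered after finitely many steps. Thus $S^k$ is uniformly bounded, $(\psi^k,S^k)$ converges in $C_t(C^1\times L^2)$, and all the $b_\Omega$ have a common value $b$. It remains to show that $b=0$. Testing \eqref{SL} against $\psi$ shows that $m=\int_I\rho S$ satisfies
\[
\dot m+\mu m=-E-\lambda M+\int_IJ^2/\rho.
\]
By \eqref{energy}, $m$ has a limit at infinity. On the other hand, $m(t_k+t)$ tends to a constant plus $bMe^{-\mu t}$. Hence $b=0$, and \eqref{cell} says that the limit is a locked state.
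\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:limit}]
If $\lambda=0$, then $\|v\|$ is nonincreasing by \eqref{vnorm}. In both cases we thus have $\liminf\|v(t)\|<\infty$.

Take $t_k$ as in Lemma \ref{lem:compact}, and let $\A$ be the linearization at the limit. By Lemma \ref{lem:flow}, $v(t_k+t)=e^{t\A}v(t_k)+o(1)$ in $L^2$, uniformly on $[0,1]$. The left-hand side tends to zero in distributions, since the limit is stationary. Hence $v(t_k)\rightharpoonup0$, and \eqref{high} gives
\[
\|v(t_k+1)\|\le e^{-\mu/2}\|v(t_k)\|+o(1).
\]
This holds along a subsequence of every such sequence $t_k$. So, for all $K,\eps>0$ and all large $t$,
\[
\|v(t)\|\le K\quad\Longrightarrow\quad\|v(t+1)\|\le e^{-\mu/2}\|v(t)\|+\eps.
\]
Iterating this implication and using \eqref{vnorm}, we obtain $\|v(t)\|\to0$.

By Lemma \ref{lem:compact} and \eqref{Uv}, the orbit of $(\psi,S)$ is precompact in $H^2\times L^2$. Its $\omega$-limit set is connected and consists of locked states of mass $M$. It is countable by Theorem \ref{thm:states}, so it is a single point.
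\end{proof}

\section{Dynamics of two Gaussons}

We now prove Theorem \ref{thm:two}. The transfer of mass is extremely slow, and we do not compute its rate. We show instead that $\partial_t\psi$ stays in a cone around the direction of transfer. The current between the Gaussons then keeps a strict sign, and this prevents $\psi$ from vanishing.

\subsection{A trapping region}

We normalize $\lambda=-1/2$ and $M=\sqrt\pi$. Let $\tilde G(x)=G(\ell-x)$. For a state $\psi$, denote by $z_0$ and $z_1$ its values at $x=0$ and $x=\ell$, and set
\[
D=\|\psi-z_0G-z_1\tilde G\|_{H^1},\qquad Z=\Big(1+\frac i\mu\Big)\Big(\frac{G}{\bar z_0}-\frac{\tilde G}{\bar z_1}\Big).
\]
Let $c_0=\frac12e^{-3\pi\mu}$ and $B=1+\mu^{-1}\max_{c_0\le a\le2}|\log a-\frac12|$. We define $\T_\eta$ as the set of states of mass $\sqrt\pi$ such that
\begin{equation}\label{trap}
|z_0|,|z_1|\ge c_0,\qquad\|S\|_{L^\infty}\le B,\qquad D\le\delta,\qquad\|v-\kappa Z\|\le\eta\kappa\ \text{ for some }\kappa>0.
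\end{equation}
Every state satisfies $J(x)=-2\Re\int_0^x\bar\psi v$, and $2\int_0^\infty G^2=\sqrt\pi\in(1,3)$. We can therefore fix $R_0$ large, and then $\delta$ and $\eta_0\le1$ small, all depending only on $\mu$, with the following property. For large $\ell$, every state of $\T_{\eta_0}$ satisfies $|z_j|\le2$ and $c\kappa\le\|v\|\le C\kappa$, together with
\begin{equation}\label{middle}
U\ge1\quad\text{and}\quad\kappa\le-J\le3\kappa\quad\text{on }[R_0,\ell-R_0],\qquad|\psi|\ge c\quad\text{elsewhere}.
\end{equation}

\begin{lemma}\label{lem:static}
As $\ell\to\infty$, the following hold uniformly on $\T_{\eta_0}$.
\begin{enumerate}[label=(\roman*)]
\item $\|v\|+D+\|v/\psi\|\to0$.
\item $U$ satisfies the assumptions of Lemma \ref{lem:spec}, and $\mu S-\log|z_j|+\frac12\to0$ locally uniformly at the corresponding end.
\item $|z_j|\ge2c_0-o(1)$ and $\|S\|_{L^\infty}\le B-1+o(1)$.
\end{enumerate}
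\end{lemma}

\begin{proof}
Since $\int_I|J|\le\|\psi\|\|\psi'\|\le C$, \eqref{middle} gives $\kappa\le C/\ell$. Thus $\|v\|+\|J\|_{L^\infty}\to0$. By \eqref{Uv}, $\psi$ is bounded in $H^2$ on unit intervals. Along a subsequence it converges in $C^1_{\mathrm{loc}}$ to some $\psi^\infty\in H^1(\R_+)$. The function $P=\frac12|\psi'|^2-(U+\frac12)\rho$ satisfies
\[
P'=2\Im(v\bar\psi')-\mu J,\qquad|P|\le|\psi'|^2+C|\psi|.
\]
So $P(x)-P(0)\to0$ for every fixed $x$. Choosing $x$ where $\psi^\infty$ and its derivative are small, we get $P(0)\to0$, that is, $U(0)\to-1/2$. Up to the first zero of $\psi^\infty$, the limiting phase is constant, because $J\to0$. Uniqueness for the stationary ODE then gives $\psi^\infty=\psi^\infty(0)G$, which has no zero. The same argument applies at $x=\ell$.

Let $R\ge R_0$, and let $\chi\ge0$ be a cutoff supported in $[R,\ell-R]$ and equal to $1$ on $[R+1,\ell-R-1]$. Testing \eqref{Uv} against $\chi\psi$ and using $U\ge1$, we get
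\begin{equation}\label{tail}
\int_I\chi\big(\tfrac12|\psi'|^2+\rho\big)\le\int_I|\chi'||\psi||\psi'|+\|v\|\|\psi\|.
\end{equation}
The right-hand side tends to zero when $\ell\to\infty$ and then $R\to\infty$. Hence $D\to0$, and (ii) follows. On $[R,\ell-R]$ we have $|\psi||\psi'|\ge|J|\ge\kappa$. Therefore
\[
\|v/\psi\|\le C_R\kappa+C\sup_{[R,\ell-R]}|\psi'|.
\]
By interpolation, the last term tends to zero in the same double limit. This proves (i).

To prove (iii), we bound the variation of the phase on $[R_0,\ell-R_0]$. The modulus $\varrho=|\psi|$ solves the Ermakov equation
\[
\varrho''=2W\varrho+J^2/\varrho^3,\qquad W=U+\Im(v/\psi).
\]
By (i) and $U\ge1$, the Neumann operator $-\frac12\partial_x^2+W$ on this interval is positive. Its ground state $h>0$ thus satisfies $h''\le2Wh$. Set $F=\varrho/h$ and $dy=h^{-2}dx$. Then $F_{yy}\ge\kappa^2/F^3$, and so
\[
\frac{d}{dy}\arctan\frac{FF_y}{\kappa}=\frac{\kappa(F_y^2+FF_{yy})}{\kappa^2+F^2F_y^2}\ge\frac{\kappa}{F^2}.
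\]
It follows that $\int|S'|\,dx=\int|J|F^{-2}dy\le3\pi$. By (ii), $\big|\log|z_0/z_1|\big|\le3\pi\mu+o(1)$. As $|z_0|^2+|z_1|^2\to2$, we obtain $|z_j|\ge2c_0-o(1)$. Finally, $S$ is monotone on $[R_0,\ell-R_0]$, so (ii) gives the bound on $S$.
\end{proof}

\subsection{Invariance of the cone}

\begin{lemma}\label{lem:cone}
There are $K\ge1$ and $\gamma_0>0$, depending only on $\mu$, with the following property. Fix $T>0$ and $\eta\le\eta_0$. Consider a solution which starts in $\T_\eta$, with coefficient $\kappa$, and stays in $\T_{\eta_0}$ up to a time $t\le T$. Then there is a real $c$ with $|c|\le K\eta$ such that
\[
\|\kappa^{-1}v(t)-(1+c)Z(t)\|\le Ke^{-\gamma_0t}\eta+o(1),
\]
where $o(1)\to0$ as $\ell\to\infty$, uniformly in the solution and in $t$.
\end{lemma}

\begin{proof}
It is enough to argue along a subsequence of any sequence of such solutions with $\ell\to\infty$. By Lemma \ref{lem:static}, $z_0$ and $z_1$ vary by $o(1)$ in time. We may assume that $z_j\to a_je^{i\theta_j}$, and then $Z\to Z_\infty$ in $L^2(\R_+)^2$. The function $w=v/\kappa$ is a bounded solution of \eqref{lin}. We may assume that it converges weakly in $L^2(\R_+)^2$ to some $(w^0,w^1)$, and that $\|w\|$ converges, both uniformly in time. By Lemma \ref{lem:static}(ii), $w^j$ solves \eqref{lin} on $\R_+$ with $U=(x^2-1)/2$ and $S=\theta_j$. Its Hermite coefficients evolve according to the blocks \eqref{blocks}, with $e=0,2,4,\dots$

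\textit{Step 1: the part lost in the weak limit.} Set $\Delta=\lim\|w\|^2-\|w^0\|^2-\|w^1\|^2$. We claim that $\Delta(t)=e^{-\mu t}\Delta(0)$. Write $(u_1,u_2)=\int u_1u_2$ and $b=e^{-2iS}$. By \eqref{norm}, it is enough to prove that
\begin{equation}\label{claim}
\int_0^t(bw,w)\longrightarrow\sum_{j=0,1}e^{-2i\theta_j}\int_0^t(w^j,w^j).
\end{equation}
Let $H=-\frac12\partial_x^2+U$, which depends on time and is uniformly bounded from below. For large $N$, set
\[
X=\int_0^\infty e^{-2Ns}\,e^{-sH}\,b\,e^{-sH}\,ds.
\]
Then $\|X\|\le C/N$, and $2(Xu,(H+N)u)=(bu,u)$ for $u\in H^2_N$. The form of $H$ controls the $H^1$ norm, so $\|e^{-sH}\|_{L^2\to L^\infty}\le Cs^{-1/4}e^{Cs}$. Differentiating $e^{-sH}$ in time by Duhamel's formula, we get
\[
\|\partial_tX\|_{L^2\to L^2}\le C\big(\|\partial_tU\|+\|\partial_tb\|\big)\le C\|v/\psi\|\to0.
\]
Since $\partial_tw+iHw$ is bounded in $L^2$, it follows that
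\[
\frac{d}{dt}(Xw,w)=-i(bw,w)+2iN(Xw,w)+O(1/N)+o(1).
\]
This computation is valid for solutions of \eqref{lin} with data in $H^2_N$, and its integrated form extends to $L^2$ data by density. Therefore
\[
\int_0^t(bw,w)=\int_0^t\!\!\int_0^\infty2Ne^{-2Ns}\,(b\,e^{-sH}w,e^{-sH}w)\,ds+O(1/N)+o(1).
\]
For $s>0$, Lemma \ref{lem:spec} shows that $e^{-sH}w$ converges strongly to $(e^{-sL_\infty}w^0,e^{-sL_\infty}w^1)$. Letting $\ell\to\infty$ and then $N\to\infty$ gives \eqref{claim}.

\textit{Step 2: the weak limit.} At time $0$ we have $(w^0,w^1)=Z_\infty+\zeta$, with $\|\zeta\|^2+\Delta(0)\le\eta^2$. Since $Q(e)\ge2$ for $e\ge2$, the limiting flow equals $\Pi_\infty+O(e^{-\gamma_0t})$ for some $\gamma_0\in(0,\mu/2)$. Here $\Pi_\infty$ projects the $j$-th component onto $\R e^{i\theta_j}(1+i/\mu)G$, with a coefficient proportional to $\Re\langle w^j,e^{i\theta_j}G\rangle$. In particular $Z_\infty$ is stationary. Conservation of mass gives $\Re\langle w,\psi\rangle=0$, which becomes $\sum_ja_j\Re\langle w^j,e^{i\theta_j}G\rangle=0$ in the limit. This means that $\Pi_\infty\zeta=cZ_\infty$, with $|c|\le K\eta$. Hence
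\[
\lim\|w(t)-(1+c)Z(t)\|^2\le Ce^{-2\gamma_0t}\|\zeta\|^2+e^{-\mu t}\Delta(0)\le K^2e^{-2\gamma_0t}\eta^2.\qedhere
\]
\end{proof}

\begin{proposition}\label{prop:trap}
Let $\eta=\eta_0/(4K)$, and let $\ell$ be large. Suppose that $\psi_0\in\T_\eta$ has at least half of its mass in $(0,\ell/2)$. Then its classical solution is global and converges to the locked state with signature $(-1)$.
\end{proposition}

\begin{proof}
Choose $T$ with $Ke^{-\gamma_0T}\le1/2$. On $\T_{\eta_0}$, \eqref{middle} and the bound on $\psi'$ give $\min|\psi|\ge c\|v\|$. By \eqref{vnorm}, $\|v\|$ cannot tend to zero in finite time. The solution therefore exists as long as it stays in $\T_{\eta_0}$. Up to time $T$, Lemmas \ref{lem:static} and \ref{lem:cone} show that all the inequalities defining $\T_{\eta_0}$ remain strict, so the solution cannot leave this set. At time $T$, the opening of the cone is at most $\frac23\eta+o(1)$, so $\psi(T)\in\T_\eta$. By iteration, the solution is global and stays in $\T_{\eta_0}$.

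In particular $\|v\|$ is bounded, and by Theorem \ref{thm:limit} the solution converges to a locked state. By \eqref{middle}, the nodes of the limit lie in an interval where $U_*\ge1$, so there is at most one. If there is one, its sign is $-1$, because $S$ is decreasing on that interval.

Suppose that there is no node. Then $f$ is a positive periodic orbit of the stationary ODE. By Lemma \ref{lem:static}(ii), $U_*<0$ at both endpoints, so both are maxima of $f$. Hence $f$ is symmetric about $\ell/2$. But the mass in $(0,\ell/2)$ is initially at least $M/2$, and it increases strictly since $J(t,\ell/2)<0$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:two}]
As $\ell\to\infty$, the orbit of $|\psi_s|$ approaches the Gausson (Section \ref{sec:log}). By monotonicity and \eqref{tail} with $v=0$, the state $\psi_s$ satisfies $D\to0$ and $|z_j|\to1$, and its constant phase $S_s$ tends to $-1/(2\mu)$. The first three conditions of \eqref{trap} thus hold strictly.

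By Lemma \ref{lem:spec}, the eigenvalues $0=e_1<e_2<e_3<\cdots$ of $L$ at $\psi_s$ satisfy $e_2\to0$ and $e_3\to2$. The second eigenfunction can be normalized so that $\varphi=G-\tilde G+o(1)$. Thus $Q(e_2)<0$, and $Q(e_j)>0$ for $j\ge3$. By \eqref{blocks}, $\A$ has exactly one positive eigenvalue $z$, and $z/e_2\to1/\mu$. The corresponding eigenvector is
\[
w=\exp(iS_s)\,(1+iz/e_2)\,\varphi=Z+o(1)\quad\text{in }L^2.
\]
We now fix $\ell$ so large that this error is at most $\eta/2$, that $\Re\int_0^{\ell/2}\bar\psi_sw>0$, and that Proposition \ref{prop:trap} holds.

Since $\psi_s$ does not vanish, the flow is smooth near it in $H^2_N$. Fixing the mass removes $\ker\A$. By \eqref{blocks} and \eqref{high}, which also hold in the graph norm of $L$, $\psi_s$ is then a hyperbolic equilibrium with the single unstable direction $w$. We apply the stable and unstable manifold theorem (see for instance \cite{batesjones}). The local stable manifold $\mathcal W$ is a $C^1$ hypersurface. For every small $\eps>0$, there is a neighborhood $\mathcal V$ of $\psi_s$ such that each solution starting in $\mathcal V\setminus\mathcal W$ reaches a state of the form
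\[
\psi=\psi_s\pm\eps w+O(\eps^2)\quad\text{in }H^2,\qquad\text{for which}\quad v=\pm\eps zw+O(\eps^2)\quad\text{in }L^2.
\]
With the sign $+$ and $\eps$ small, this state belongs to $\T_\eta$ and has more than half of its mass in $(0,\ell/2)$. Proposition \ref{prop:trap} applies to it. The sign $-$ is treated by the reflection $x\mapsto\ell-x$, and the mass ratio is given by Theorem \ref{thm:states}.

Finally, $(1,0)$ is not an eigenvector of the block $\A_{e_2}$, so the direction $\exp(iS_s)\varphi$ is transverse to $\mathcal W$. For small $s\ne0$, the state $\psi_s+s\exp(iS_s)\varphi$, rescaled to the mass of $\psi_s$, has constant phase and belongs to $\mathcal V\setminus\mathcal W$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{amz} P. Antonelli, P. Marcati and H. Zheng, \emph{The time-relaxation limit for weak solutions to the quantum hydrodynamics system}, arXiv:2412.16800.

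\bibitem{batesjones} P. W. Bates and C. K. R. T. Jones, \emph{Invariant manifolds for semilinear partial differential equations}, Dynamics Reported 2 (1989), 1--38.

\bibitem{bbz} J. Bourgain, N. Burq and M. Zworski, \emph{Control for Schr\"odinger operators on 2-tori: rough potentials}, J. Eur. Math. Soc. 15 (2013), 1597--1628.

\bibitem{chauleur} Q. Chauleur, \emph{Dynamics of the Schr\"odinger-Langevin equation}, Nonlinearity 34 (2021); arXiv:2004.06962.

\bibitem{chauleurfaou} Q. Chauleur and E. Faou, \emph{Around plane waves solutions of the Schr\"odinger-Langevin equation}, SIAM J. Math. Anal. 54 (2022); arXiv:2111.01487.

\bibitem{christ} M. Christ and A. Kiselev, \emph{Maximal functions associated to filtrations}, J. Funct. Anal. 179 (2001), 409--425.

\bibitem{defalco} D. de Falco and D. Tamascelli, \emph{Quantum annealing and the Schr\"odinger-Langevin-Kostin equation}, Phys. Rev. A 79 (2009); arXiv:0812.0694.

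\bibitem{fucik} S. Fu\v c\'ik, \emph{Boundary value problems with jumping nonlinearities}, \v Casopis P\v est. Mat. 101 (1976), 69--87.

\bibitem{garashchuk} S. Garashchuk, V. Dixit, B. Gu and J. Mazzuca, \emph{The Schr\"odinger equation with friction from the quantum trajectory perspective}, J. Chem. Phys. 138 (2013), 054107.

\bibitem{josephson} B. D. Josephson, \emph{Possible new effects in superconductive tunnelling}, Phys. Lett. 1 (1962), 251--253.

\bibitem{jungel} A. J\"ungel and D. Matthes, \emph{The Derrida-Lebowitz-Speer-Spohn equation: existence, nonuniqueness, and decay rates of the solutions}, SIAM J. Math. Anal. 39 (2008), 1996--2015.

\bibitem{katz} R. Katz and P. B. Gossiaux, \emph{The Schr\"odinger-Langevin equation with and without thermal fluctuations}, Ann. Physics 368 (2016); arXiv:1504.08087.

\bibitem{kostin} M. D. Kostin, \emph{On the Schr\"odinger-Langevin equation}, J. Chem. Phys. 57 (1972), 3589--3591.

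\bibitem{nassar} A. B. Nassar, \emph{Fluid formulation of a generalised Schr\"odinger-Langevin equation}, J. Phys. A 18 (1985), L509--L511.

\bibitem{vanfulop} P. V\'an and T. F\"ul\"op, \emph{Stability of stationary solutions of the Schr\"odinger-Langevin equation}, Phys. Lett. A 323 (2004); arXiv:quant-ph/0304190.

\bibitem{zettl} A. Zettl, \emph{Sturm-Liouville theory}, Mathematical Surveys and Monographs 121, Amer. Math. Soc., 2005.

\bibitem{zheng} H. Zheng, \emph{Large-norm solutions and the relaxation-time limit for quantum hydrodynamics on the two-dimensional torus}, arXiv:2602.21804.

\bibitem{zygmund} A. Zygmund, \emph{On Fourier coefficients and transforms of functions of two variables}, Studia Math. 50 (1974), 189--201.

\end{thebibliography}

\end{document}
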